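\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}

\title{Global Convergence of Gradient Descent for Diffeomorphic Registration with Optimal Transport Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
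Diffeomorphic registration minimizes a non-convex objective. Optimal transport losses were brought to this problem because gradient descent appears to avoid poor solutions with them. We prove that it does. For two clouds of $n$ points, the target being in general position, gradient descent on the velocity field with the squared Wasserstein loss and a small constant step converges linearly to an exact diffeomorphic matching, from any initialization. With a small kinetic penalty $\lambda$, it reaches a loss of order $\lambda^2$. The same holds for Sinkhorn divergences with small regularization, for generic initializations or step sizes. For Gaussian maximum mean discrepancies it fails on an open set of data.
\end{abstract}

\section{Introduction}

Large deformation diffeomorphic metric mapping (LDDMM) compares two shapes by flowing one onto the other along a smooth time-dependent vector field \cite{JM,Beg,Younes}. The field is chosen to minimize the sum of a data-fidelity loss and a kinetic energy. The same model describes residual networks of infinite depth \cite{BPV}. In both settings the minimization is carried out by gradient descent, although the objective is not convex.

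When the shapes are unlabeled point clouds, the fidelity loss is a discrepancy between probability measures, and its choice decides whether the descent succeeds. Maximum mean discrepancies (MMD) came first \cite{GTY}, and they often stall at poor solutions. Feydy, Charlier, Vialard and Peyr\'e \cite{FCVP} proposed optimal transport as a remedy. De Lara, Gonz\'alez-Sanz and Loubes \cite{DGL} developed this approach for Sinkhorn divergences. They proved that global minimizers of the empirical problem are consistent, and they observed that the optimization is much more reliable than with an MMD. This reliability is the reason for using optimal transport, but to our knowledge it has remained an experimental fact.

The obstacle to a proof comes from the smoothness of the deformation. Free points would simply slide to their partners, whereas a smooth field moves nearby points together. When several points gather at the barycenter of their targets, the forces acting on them cancel against every smooth field, although the loss is positive. A diffeomorphism never merges two points, but a sequence of diffeomorphisms of growing energy can do so in the limit. The question is whether gradient descent can be drawn into such a collapse.

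This paper shows that it cannot. We consider the empirical problem of \cite{DGL}, with $n$ source points and $n$ target points in $\R^d$, and the gradient descent of Beg, Miller, Trouv\'e and Younes \cite{Beg}. With the squared Wasserstein loss and no penalty, the iterates converge linearly to an exact matching. The sample size, the dimension, the kernel width and the initialization are arbitrary, and the two clouds need not be close. The result extends to small penalties and, generically, to Sinkhorn divergences with small regularization. The proof turns the cyclical monotonicity of optimal assignments into a gradient inequality that holds uniformly up to the collapsed configurations. Our constants depend on the data and are obtained by compactness, so we claim no polynomial complexity bound.

\paragraph{Related work} The closest result is due to Barboni, Peyr\'e and Vialard \cite{BPV}, who study the same gradient descent with labeled targets. They prove a Polyak--\L ojasiewicz inequality on every ball of vector fields, with a constant that degenerates as the radius grows. This gives convergence when the initial loss is small enough, a condition they can enforce by rescaling the model or lifting the data to a higher dimension. The results of \cite{BPV2,MWSB} also rest on local inequalities of this kind. Convergence from a large initial loss is raised as an open question in \cite[Section 4.2]{BPV}. We answer it for the optimal transport loss, with no rescaling or lifting. Our argument does not apply to labeled targets.

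M\'erigot, Santambrogio and Sarrazin \cite{MSS} analyze the descent of the Wasserstein loss over \emph{free} particles. They obtain a Polyak--\L ojasiewicz-type inequality that deteriorates when particles come close, and leave parametrized maps to future work. The Wasserstein gradient flow of the Sinkhorn divergence \cite{Feydy19,CCL} is likewise unconstrained. It converges between non-singular Gaussians \cite{HL}, and from a compactly supported density it approaches a compactly supported target up to a squared error $O(\eps d)$ \cite{Feng}. None of these works faces the cancellation of forces described above.

We borrow several tools. The finite-length argument goes back to \L ojasiewicz \cite{Loj}, and to \cite{AMA,ABS} for discrete methods. Weighting the gradient by $1+\norm v$ comes from Cerami's compactness condition \cite{Cerami}. Our collapsed configurations are self-consistent in the sense of \cite{TF}, and the forces near them are the first-order momenta of \cite{SNDP}. The exponential convergence of discrete entropic plans is due to \cite{CSM}.

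\paragraph{Outline} Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:diffeo} presents the registration problem and the algorithm. Section~\ref{sec:ot} introduces the transport losses and studies their collapsed configurations. Section~\ref{sec:main} states the convergence theorems and the two estimates behind them. Section~\ref{sec:impl} discusses the implementation. Appendix~\ref{app:A} proves the preliminary lemmas, and Appendix~\ref{app:B} contains all the other proofs.

\section{Preliminaries and notations}\label{sec:prelim}

\subsection{Smooth functions}

We write $|\cdot|$ for Euclidean norms and for the associated operator norms. For $w:\R^d\to\R^d$ of class $\mathcal C^p$, let $\norm{w}_{p,\infty}:=\max_{0\le k\le p}\sup|D^kw|$. The space $\mathcal B_p$ consists of the $\mathcal C^p$ fields that vanish at infinity together with their derivatives up to order $p$. For a Hilbert space $V$, the dual norm is $\norm{\cdot}_{V^*}$.

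\subsection{Point clouds and measures}

A \emph{configuration} is an element $q=(q_1,\dots,q_n)$ of $(\R^d)^n$, with $|q|^2=\sum_i|q_i|^2$. Its empirical measure is $\mu_q:=n^{-1}\sum_i\delta_{q_i}$. We fix a source $x$ and a target $y$, and set $\alpha_n:=\mu_x$ and $\beta_n:=\mu_y$. For a permutation $\sigma$ of $\{1,\dots,n\}$, let $y^\sigma:=(y_{\sigma(1)},\dots,y_{\sigma(n)})$. The push-forward of a measure $\mu$ by a map $\phi$ is $\phi_\sharp\mu$.

\begin{assumption}\label{hyp:data}
The source points are distinct. The target points are in general position: any $d+1$ or fewer of them are affinely independent.
\end{assumption}

This holds almost surely for independent samples from two densities.

\section{Diffeomorphic measure transportation}\label{sec:diffeo}

\subsection{Generating deformations}

Let $V$ be a Hilbert space of vector fields on $\R^d$.

\begin{assumption}\label{hyp:V}
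\begin{itemize}
\item[(a)] $V\subset\mathcal B_2$, and there is $c_V>0$ such that $\norm{w}_{2,\infty}\le c_V\norm{w}_V$ for all $w\in V$.
\item[(b)] For any distinct points $\zeta_1,\dots,\zeta_r$ with $r\le n$, the map $w\mapsto(w(\zeta_a),Dw(\zeta_a))_{a\le r}$ sends $V$ onto $(\R^d\times\R^{d\times d})^r$.
\end{itemize}
\end{assumption}

By (a), $V$ has a reproducing kernel $\Ker$. Both conditions hold for the Sobolev spaces $H^s$ with $s>d/2+2$, which contain all test functions. They also hold for the Gaussian kernel $\Ker(z,z')=e^{-|z-z'|^2/(2\varsigma^2)}I_d$, whatever $\varsigma>0$. Indeed, a failure of (b) would give a nonzero finitely supported distribution whose convolution with a Gaussian vanishes, and the Fourier transform excludes this.

Let $L^2_V:=L^2([0,1],V)$, with norm $\norm{\cdot}$ and closed centered balls $B_R$. Each $v\in L^2_V$ generates $\mathcal C^2$ diffeomorphisms $\phi^v_t$ through
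\[
\phi^v_t(z)=z+\int_0^t v_s(\phi^v_s(z))\,\dd s ,
\]
see \cite[Chapter 8]{Younes}. The deformed source is the configuration
\[
X(v):=(\phi^v_1(x_1),\dots,\phi^v_1(x_n)).
\]
A field $w$ applied at time $t$ is carried to time $1$ by the operator
\[
\Ad^v_t w:=(D\psi\, w)\circ\psi^{-1},\qquad \psi:=\phi^v_1\circ(\phi^v_t)^{-1}.
\]

\begin{lemma}[Estimates on the flow]\label{lm:flow}
Under Assumption~\ref{hyp:V}(a), the following hold.
\begin{itemize}
\item[(i)] $|X_i(v)-x_i|\le c_V\norm v$ and $|X_i(v)-X_j(v)|\ge e^{-c_V\norm v}|x_i-x_j|$.
\item[(ii)] The map $X$ is Fr\'echet differentiable, $X'$ is bounded and Lipschitz on every ball, and
\[
(X'(v)u)_i=\int_0^1(\Ad^v_tu_t)(X_i(v))\,\dd t .
\]
\item[(iii)] There is $c_0>0$, depending only on $c_V$, such that whenever $\eta:=c_V\int_t^1\norm{v_s}_V\,\dd s\le1$,
\[
\norm{\Ad^v_tw-w}_{1,\infty}\le c_0\,\eta\,\norm w_V\qquad\text{for all }w\in V.
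\]
\end{itemize}
\end{lemma}

\subsection{Matching by gradient descent}

Given a loss $\Lambda$ between probability measures and a weight $\lambda\ge0$, the registration objective is
\[
J_\lambda(v):=\Lambda({\phi^v_1}_\sharp\alpha_n,\beta_n)+\lambda\norm v^2 .
\]
Let $G(v)\in L^2_V$ be the gradient of the first term. Gradient descent with step $h>0$ is the iteration
\begin{equation}\label{eq:gd}
v^{k+1}=v^k-h\big(G(v^k)+2\lambda v^k\big).
\end{equation}
The usual initialization is $v^0=0$, which generates the identity.

\section{Optimal transport between point clouds}\label{sec:ot}

\subsection{Transportation costs and Sinkhorn divergences}

We use the ground cost $C(z,z')=|z-z'|^2$. For $\eps\ge0$, set
\begin{align*}
\T_{C,\eps}(\mu,\nu)&:=\min_{\pi}\int C\,\dd\pi+\eps\,\mathrm{KL}(\pi|\mu\otimes\nu),\\
S_{C,\eps}(\mu,\nu)&:=\T_{C,\eps}(\mu,\nu)-\tfrac12\T_{C,\eps}(\mu,\mu)-\tfrac12\T_{C,\eps}(\nu,\nu),
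\end{align*}
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. The Sinkhorn divergence $S_{C,\eps}$ is nonnegative on compactly supported measures \cite[Theorem 1]{Feydy19}, and $S_{C,0}$ is the squared Wasserstein distance. Write $S^\eps(q):=S_{C,\eps}(\mu_q,\beta_n)$. By Birkhoff's theorem,
\[
W(q):=S^0(q)=\frac1n\min_\sigma|q-y^\sigma|^2 .
\]
A permutation that attains this minimum is an \emph{optimal assignment} for $q$. We also call it optimal for $v$ when $q=X(v)$. Define
\[
F^\eps:=S^\eps\circ X,\qquad F:=W\circ X,\qquad F_\sigma(v):=\frac1n|X(v)-y^\sigma|^2 .
\]
Thus $F=\min_\sigma F_\sigma$ is the squared Wasserstein distance between ${\phi^v_1}_\sharp\alpha_n$ and $\beta_n$. For $\eps>0$ we run \eqref{eq:gd} with $G=\nabla F^\eps$. For $\eps=0$ we take $G(v)=\nabla F_\sigma(v)$, where $\sigma$ is any optimal assignment for $v$. This is the gradient of $F$ when $\sigma$ is unique.

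\begin{lemma}[Small regularization]\label{lm:sinkhorn}
Let the target points be distinct, and let $\mathcal U$ be the open set of configurations with a unique optimal assignment. For $\eps>0$, the function $S^\eps$ is smooth on configurations of distinct points, and it vanishes together with its gradient at every $y^\sigma$. As $\eps\to0$, $S^\eps\to W$ in $\mathcal C^2$ on compact subsets of $\mathcal U$.
\end{lemma}

\subsection{Collapsed configurations}

A smooth field feels the transport forces through the linear form
\[
m^\sigma_q(w):=\sum_{i=1}^n(q_i-y_{\sigma(i)})\cdot w(q_i).
\]
Lemma~\ref{lm:flow}(ii) gives
\begin{equation}\label{eq:gradnorm}
\norm{\nabla F_\sigma(v)}^2=\frac4{n^2}\int_0^1\norm{m^\sigma_{X(v)}\circ\Ad^v_t}_{V^*}^2\,\dd t .
\end{equation}
By Assumption~\ref{hyp:V}(b), $m^\sigma_z$ vanishes on $V$ exactly when each $z_i$ is the barycenter of $\{y_{\sigma(j)}:z_j=z_i\}$. Let $\Z_\sigma$ be the set of such configurations $z$ for which $\sigma$ is optimal, and let $\Z:=\bigcup_\sigma\Z_\sigma$. An element of $\Z_\sigma$ is determined by a partition of $\{1,\dots,n\}$, so $\Z$ is finite. It contains the exact matchings $y^\sigma$. Every other element has two equal points, and we call it \emph{collapsed}. For instance, all the points may sit at the mean of $\beta_n$.

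\begin{proposition}[Size of the forces]\label{prop:force}
Suppose that Assumptions~\ref{hyp:data} and~\ref{hyp:V} hold.
\begin{itemize}
\item[(i)] For every $E>0$ there is $c_1>0$ such that, if $W(q)\le E$ and $\sigma$ is optimal for $q$,
\[
\norm{m^\sigma_q}_{V^*}\ge c_1\dist(q,\Z_\sigma).
\]
\item[(ii)] There is $c_2>0$ such that $|m^\sigma_q(w)|\le c_2\dist(q,\Z_\sigma)\norm w_{1,\infty}$ for all $q$, $\sigma$ and $w\in\mathcal C^1$.
\item[(iii)] For every $z\in\Z$ and every $q$, we have $W(q)\le W(z)+|q-z|^2/n$.
\end{itemize}
\end{proposition}

Item (i) is where the optimality of $\sigma$ is essential. The forces on a small cluster may have zero sum, but cyclical monotonicity prevents their first moment from vanishing as well.

\section{Main results}\label{sec:main}

Assumptions~\ref{hyp:data} and~\ref{hyp:V} are in force in this section. We begin with the Wasserstein loss.

\begin{theorem}[Global convergence]\label{thm:main}
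For every $R_0\ge0$ there are positive constants $h_0,\lambda_0,\kappa,A,R$, depending only on $(x,y,V,R_0)$, with the following property. Let $\norm{v^0}\le R_0$, $0<h\le h_0$ and $0\le\lambda\le\lambda_0$. Run \eqref{eq:gd} with $\eps=0$, breaking ties between optimal assignments arbitrarily. Then:
\begin{itemize}
\item[(i)] For all $k\ge0$, $\norm{v^k}\le R$ and
\[
F(v^k)\le(1-\kappa h)^kF(v^0)+A\lambda^2 .
\]
\item[(ii)] If $\lambda=0$, then $v^k$ converges at a geometric rate to a field $v^\infty\in L^2_V$ such that
\[
{\phi^{v^\infty}_1}_\sharp\alpha_n=\beta_n .
\]
\end{itemize}
\end{theorem}

We turn to Sinkhorn divergences. Call the pair $(v^0,h)$ \emph{tie-free} if every iterate of \eqref{eq:gd} with $\eps=\lambda=0$ has a unique optimal assignment.

\begin{theorem}[Global convergence for Sinkhorn divergences]\label{thm:sinkhorn}
Keep the constants of Theorem~\ref{thm:main}. Let $\norm{v^0}\le R_0$ and $0<h\le h_0$, and suppose that $(v^0,h)$ is tie-free. Then there are $\eps_1,\lambda_1>0$, which may also depend on $(v^0,h)$, such that (i) and (ii) hold for the iteration \eqref{eq:gd} with loss $S_{C,\eps}$, for all $0<\eps\le\eps_1$ and $0\le\lambda\le\lambda_1$.
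\end{theorem}

The error is still measured by $F$, and the bound contains no term in $\eps$. In particular, for $\lambda=0$ the matching is exact at a fixed positive regularization. The condition on ties is generic.

\begin{proposition}[Ties are exceptional]\label{prop:ties}
\begin{itemize}
\item[(i)] If $d=1$, every pair $(v^0,h)$ is tie-free.
\item[(ii)] For every $h\le h_0$, the fields $v^0\in B_{R_0}$ for which $(v^0,h)$ is not tie-free form a nowhere dense subset of $L^2_V$.
\item[(iii)] If the kernel is Gaussian and the $n!$ numbers $F_\sigma(v^0)$ are distinct, then $(v^0,h)$ is tie-free for all but countably many $h$.
\end{itemize}
\end{proposition}

For $v^0=0$, the condition in (iii) holds whenever $x$ avoids finitely many hyperplanes. So, for independent samples from two densities and a Gaussian kernel, Theorem~\ref{thm:sinkhorn} applies almost surely to the descent started from the identity, for all but countably many steps $h\le h_0$.

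Kernel losses behave differently. Let $\operatorname{MMD}^2_\theta(\mu,\nu):=\iint e^{-|z-z'|^2/(2\theta^2)}\,\dd(\mu-\nu)(z)\,\dd(\mu-\nu)(z')$.

\begin{proposition}[Failure of the Gaussian MMD]\label{prop:mmd}
Let $n\ge2$, $d\ge1$, $\theta>0$ and $M>0$. There is a nonempty open set of data $(x,y)$ satisfying Assumption~\ref{hyp:data} with the following property. For $\Lambda=\operatorname{MMD}^2_\theta$, every $V$ and every $\lambda\ge0$, we have $F\ge M$ on the whole connected component of $0$ in $\{v:J_\lambda(v)\le J_\lambda(0)\}$.
\end{proposition}

On these data no continuous descent path from the identity reaches a good matching with the MMD, whereas Theorem~\ref{thm:main} applies.

Both theorems rest on two intermediary results. The first is a gradient inequality on the whole of $L^2_V$.

\begin{proposition}[Gradient inequality]\label{prop:grad}
Let $\sigma$ denote any optimal assignment for $v$.
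\begin{itemize}
\item[(i)] For every $E>0$ there is $\gamma>0$ such that, whenever $F(v)\le E$,
\[
(1+\norm v)\,\norm{\nabla F_\sigma(v)}\ge\gamma\dist(X(v),\Z).
\]
\item[(ii)] For every $c\ge0$ there are $\gamma,\delta>0$ such that, whenever $c\le F(v)\le c+\delta$,
\[
(1+\norm v)\,\norm{\nabla F_\sigma(v)}\ge\gamma\sqrt{F(v)-c}.
\]
\item[(iii)] For every $R>0$ there is $\kappa_R>0$ such that $\norm{\nabla F_\sigma(v)}^2\ge\kappa_RF(v)$ on $B_R$.
\end{itemize}
\end{proposition}

Item (iii) is the analogue of the local inequality of \cite{BPV}. The new point is (ii). Its constants do not depend on the separation of the points, and it loses only the factor $1+\norm v$, where a direct Gr\"onwall estimate would lose an exponential. Since $\int^\infty\dd r/(1+r)=\infty$, this is just enough to bound the length of a descent.

Given $a>0$, call $(v^0,\dots,v^N)$ an \emph{$a$-descent sequence} if, for every $k<N$, we have $F(v^k)>0$, $\norm{v^{k+1}-v^k}\le1$ and
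\begin{equation}\label{eq:descent}
F(v^k)-F(v^{k+1})\ge a\,\norm{\nabla F_{\sigma_k}(v^k)}\,\norm{v^{k+1}-v^k}
\end{equation}
for some assignment $\sigma_k$ that is optimal for $v^k$.

\begin{proposition}[Descent sequences have bounded length]\label{prop:length}
For all $R_0\ge0$ and $a>0$ there is $\ell<\infty$ such that every $a$-descent sequence with $\norm{v^0}\le R_0$ satisfies $\sum_{k<N}\norm{v^{k+1}-v^k}\le\ell$.
\end{proposition}

By Lemma~\ref{lm:flow}(i), the deformed points then stay uniformly apart. No method satisfying \eqref{eq:descent} can therefore collapse.

\begin{remark}
For $\lambda>0$ we do not claim that the descent minimizes $J_\lambda$: its kinetic energy is bounded, not necessarily minimal. Its fidelity nevertheless has the same order as that of a global minimizer $v_\lambda$. Indeed, let $\eps=0$ and $\alpha_n\ne\beta_n$. Comparison with $v^\infty$ gives $\norm{v_\lambda}\le R$ and $F(v_\lambda)\le\lambda R^2$, so $\norm{v_\lambda}$ stays away from $0$ as $\lambda\to0$. Stationarity gives $2\lambda\norm{v_\lambda}=\norm{\nabla F_\sigma(v_\lambda)}=O(F(v_\lambda)^{1/2})$. Hence $F(v_\lambda)$ is at least of order $\lambda^2$.
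\end{remark}

\begin{remark}
Theorem~\ref{thm:sinkhorn} is false without a condition on ties. Take a Gaussian kernel, $v^0=0$, source points $(0,\pm1)$ and target points $(\pm1,0)$. For $\eps>0$, the objective is invariant under the reflection across the vertical axis, which acts isometrically on $L^2_V$. The deformed points thus stay on this axis, and $F(v^k)\ge1$ for all $k$. Likewise, Theorem~\ref{thm:main} is false if the assignment is frozen, since flows on the line preserve order.
\end{remark}

\section{Implementation}\label{sec:impl}

By Lemma~\ref{lm:flow}(ii), the gradient in \eqref{eq:gd} is computed by one forward and one backward integration:
\begin{equation}\label{eq:adjoint}
G(v)_t=\sum_{i=1}^n\Ker(\cdot,\phi^v_t(x_i))\,p_i(t),\qquad \dot p_i=-Dv_t(\phi^v_t(x_i))^\top p_i .
\end{equation}
The final condition is $p(1)=\nabla S^\eps(X(v))$ if $\eps>0$, and $p(1)=\frac2n(X(v)-y^\sigma)$ if $\eps=0$.

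Two modifications are common. One may use fields that are constant in time on $T$ equal intervals, which amounts to averaging $G(v)_t$ over each interval. One may also keep only $n$ momenta at each time, by projecting $v_t$ after each step onto the span of the fields $\Ker(\cdot,\phi^v_t(x_i))b$, $b\in\R^d$. The guarantee survives either change.

\begin{corollary}[Variants of the descent]\label{cor:variants}
Theorem~\ref{thm:main} holds for the piecewise constant scheme as soon as $T\ge T_0$, where $T_0$ depends only on $(x,y,V,R_0)$. Its item (i) holds for the projected scheme.
\end{corollary}

The two solvers used in the experiments of \cite{DGL} descend in other variables, namely time-dependent momenta on moving control points and initial momenta. Our results do not cover them.

\section{Conclusion}

For point clouds of equal size, optimal transport losses do what they were introduced to do: gradient descent finds a diffeomorphic matching, however far apart the shapes are. The reason is that optimal assignments pull clusters apart in a way that smooth fields can detect. Three questions remain open. The first is how the constants grow with $n$, which governs the passage to continuous measures. The second is whether general position can be dropped, and what happens for clouds of different sizes. The third is whether the threshold $\eps_1$ can be chosen in terms of the target alone, for generic initializations.

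\appendix

\section{Preliminary results}\label{app:A}

\subsection{Flows}

\begin{proof}[Proof of Lemma~\ref{lm:flow}]
The Cauchy--Schwarz inequality gives $\int_0^1\norm{v_t}_{2,\infty}\dd t\le c_V\norm v$. Item (i) follows from the flow equation and from Gr\"onwall's inequality applied backward in time.

For (ii), let $v,\tilde v\in B_R$. Gr\"onwall's inequality gives
\begin{equation}\label{eq:lipflow}
\sup_{t,z}|\phi^v_t(z)-\phi^{\tilde v}_t(z)|\le c_Ve^{c_VR}\norm{v-\tilde v}.
\end{equation}
Let $\xi$ solve the linearized equation
\[
\dot\xi_t=Dv_t(\phi^v_t(x_i))\,\xi_t+u_t(\phi^v_t(x_i)),\qquad\xi_0=0 .
\]
Taylor's formula, \eqref{eq:lipflow} and Gr\"onwall's inequality give $X_i(v+u)-X_i(v)-\xi_1=O(\norm u^2)$ and $\xi_1=O(\norm u)$, uniformly on balls. Variation of constants identifies $\xi_1$ with the stated integral. When $v$ is replaced by $\tilde v$, \eqref{eq:lipflow} shows that the coefficient of the linearized equation changes by $O(\norm{v-\tilde v})$ in $L^1(0,1)$, and its source term by $O(\norm u\norm{v-\tilde v})$. Hence $X'$ is Lipschitz on $B_R$.

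For (iii), note that $\psi$ is the flow of $v$ from time $t$ to time $1$, and that $\chi:=\psi^{-1}$ is the flow of the reversed field. Differentiating the flow equation and applying Gr\"onwall's inequality gives
\[
|\psi-\mathrm{id}|\le\eta,\qquad|D\psi-I|\le e^\eta-1,\qquad|D^2\psi|\le\eta e^{3\eta},
\]
and the same bounds for $\chi$. Moreover, $|w\circ\chi-w|$ and $|Dw\circ\chi-Dw|$ are at most $\eta\norm w_{2,\infty}$. We conclude by inserting these bounds in
\[
\Ad^v_tw=(D\psi\,w)\circ\chi,\qquad D(\Ad^v_tw)=\big((D^2\psi[w,\cdot]+D\psi\,Dw)\circ\chi\big)\,D\chi .\qedhere
\]
\end{proof}

\subsection{Entropic assignment}

\begin{proof}[Proof of Lemma~\ref{lm:sinkhorn}]
For an $n\times n$ matrix $Q$, let
\[
\Gamma_\eps(Q):=\min_P\sum_{i,j}\big(P_{ij}Q_{ij}+\eps P_{ij}\log P_{ij}\big),
\]
where $P$ ranges over the bistochastic matrices. For two configurations $q,q'$ of distinct points, $\T_{C,\eps}(\mu_q,\mu_{q'})=n^{-1}\Gamma_\eps(Q)+\eps\log n$ with $Q_{ij}=|q_i-q'_j|^2$. The minimizer has the form $P_{ij}=e^{(f_i+g_j-Q_{ij})/\eps}$. It is smooth in $Q$ by the implicit function theorem, and $\nabla\Gamma_\eps(Q)=P$. So $S^\eps$ is smooth. It vanishes at $y^\sigma$, and so does its gradient, by the symmetry of $\T_{C,\eps}$.

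The derivative of $P$ in a direction $H$ is $\dot P_{ij}=P_{ij}(\dot f_i+\dot g_j-H_{ij})/\eps$, and it has zero row and column sums. Therefore $(\dot f_i+\dot g_j)$ is the $L^2(P)$-projection of $H$ onto the matrices of this form, and
\begin{equation}\label{eq:hess}
\Gamma_\eps''(Q)[H,H]=-\frac1\eps\min_{f,g\in\R^n}\sum_{i,j}P_{ij}(H_{ij}-f_i-g_j)^2 .
\end{equation}
Suppose that a permutation $\sigma$ is cheaper for $Q$ than all the others by at least $\Delta>0$. Write $P$ as a convex combination of permutation matrices, with weights $\vartheta_\tau$. For $\tau\ne\sigma$,
\[
\vartheta_\tau^n\le\prod_iP_{i\tau(i)}\le e^{-\Delta/\eps}\prod_iP_{i\sigma(i)}\le e^{-\Delta/\eps}.
\]
The mass of $P$ outside the graph of $\sigma$ is thus at most $n\cdot n!\,e^{-\Delta/(n\eps)}$. Choosing $f_i=H_{i\sigma(i)}$ and $g=0$ in \eqref{eq:hess} shows that $\Gamma''_\eps(Q)=O(\eps^{-1}e^{-\Delta/(n\eps)})$. Also, $|\Gamma_\eps-\Gamma_0|\le\eps n\log n$. Hence $\Gamma_\eps$ converges in $\mathcal C^2$ to $Q\mapsto\sum_iQ_{i\sigma(i)}$, uniformly over such matrices.

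A configuration $q\in\mathcal U$ has distinct points. The identity is then the unique optimal assignment from $q$ to itself, with cost $0$. Applying the above convergence to the three terms of $S^\eps$ proves the lemma.
\end{proof}

\section{Proofs of the main results}\label{app:B}

\begin{proof}[Proof of Proposition~\ref{prop:force}]
There are finitely many permutations, so after relabeling the targets we may assume that $\sigma$ is the identity. Write $m_q$ for $m^\sigma_q$. Fix $z\in\Z_\sigma$. Let $\zeta_1,\dots,\zeta_r$ be its distinct points and $I_a:=\{i:z_i=\zeta_a\}$, so that $\zeta_a$ is the barycenter of $(y_i)_{i\in I_a}$.

\emph{Item (ii).} Since $m_z(w)=0$ for every function $w$,
\[
m_q(w)=\sum_i(q_i-z_i)\cdot w(q_i)+\sum_i(z_i-y_i)\cdot\big(w(q_i)-w(z_i)\big).
\]
Hence $|m_q(w)|\le(\sqrt n+|z-y|)\,|q-z|\,\norm w_{1,\infty}$. Choose $z$ nearest to $q$.

\emph{Item (iii).} If a permutation $\tau$ preserves every $I_a$, then $|z-y^\tau|^2=|z-y|^2=nW(z)$. Consequently,
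\[
nW(q)\le|q-y^\tau|^2=|q-z|^2+2(q-z)\cdot(z-y^\tau)+nW(z).
\]
The average of $y^\tau$ over these permutations is $z$, so averaging removes the middle term.

\emph{Item (i).} Let $q=z+\xi$ be a configuration for which the identity is optimal. Comparing the identity with a permutation $\tau$ of a single block $I_a$ gives
\begin{equation}\label{eq:cone}
\sum_{i\in I_a}\xi_i\cdot y_{\tau(i)}\le\sum_{i\in I_a}\xi_i\cdot y_i .
\end{equation}
These inequalities, for all $a$ and $\tau$, define a closed cone $\mathcal K\subset(\R^d)^n$. Set
\[
b_a:=\sum_{i\in I_a}\xi_i,\qquad M_a:=\sum_{i\in I_a}(y_i-\zeta_a)\,\xi_i^\top .
\]
We claim that if $\xi\in\mathcal K$ and all the $b_a$ and $M_a$ vanish, then $\xi=0$. Fix $a$, and note that $\sum_{i\in I_a}y_i\xi_i^\top=0$. There are two cases.
\begin{itemize}
\item Suppose that $I_a$ has at most $d+1$ elements. Each coordinate of $(\xi_i)_{i\in I_a}$ is an affine dependence among the affinely independent points $(y_i)_{i\in I_a}$. So $\xi_i=0$ on $I_a$.
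\item Otherwise, the points $(y_i)_{i\in I_a}$ affinely span $\R^d$. The right side of \eqref{eq:cone} is $\operatorname{tr}\sum_{i\in I_a}y_i\xi_i^\top=0$. The left sides are therefore nonpositive, and their average over $\tau$ is $b_a\cdot\zeta_a=0$. Hence they all vanish. Take $i\ne j$ and $k\ne l$ in $I_a$. Comparing a permutation that sends $(i,j)$ to $(k,l)$ with the one obtained by exchanging these two values gives $(\xi_i-\xi_j)\cdot(y_k-y_l)=0$. Thus $\xi_i$ is constant on $I_a$, and it is zero because $b_a=0$.
\end{itemize}
This proves the claim. By homogeneity and compactness, there is $c>0$ such that $\sum_a(|b_a|+|M_a|)\ge c|\xi|$ on $\mathcal K$.

For $w\in V$ and $|\xi|\le1$, Taylor's formula and $m_z=0$ give
\[
m_q(w)=\sum_{a=1}^r\Big(b_a\cdot w(\zeta_a)-\operatorname{tr}\big(M_a^\top Dw(\zeta_a)\big)\Big)+O(|\xi|^2\norm w_V).
\]
By Assumption~\ref{hyp:V}(b), the sum defines an injective linear map from the finite-dimensional space of the $(b_a,M_a)_a$ into $V^*$. This map is bounded below. Hence there is $c'>0$ such that $\norm{m_q}_{V^*}\ge c'|q-z|$ whenever $q$ lies in a small open neighborhood of $z$ and the identity is optimal for $q$.

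Finally, consider the configurations with $W(q)\le E$ for which the identity is optimal, and remove these neighborhoods for all $z\in\Z_\sigma$. The remaining set is compact. On it, $\norm{m_q}_{V^*}$ is continuous and positive, and $\dist(q,\Z_\sigma)$ is bounded. This proves (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grad}]
Write $q=X(v)$.

\emph{Item (i).} Let $\eta(t):=c_V\int_t^1\norm{v_s}_V\dd s$ and $\eta_0:=\min\{1,c_1/(2c_0c_2)\}$. If $\eta(t)\le\eta_0$, then Proposition~\ref{prop:force}(i)--(ii) and Lemma~\ref{lm:flow}(iii) give
\[
\norm{m^\sigma_q\circ\Ad^v_t}_{V^*}\ge\big(c_1-c_2c_0\eta(t)\big)\dist(q,\Z_\sigma)\ge\frac{c_1}2\dist(q,\Z).
\]
By the Cauchy--Schwarz inequality, $\eta(t)\le c_V\sqrt{1-t}\,\norm v$. The bound above therefore holds whenever
\[
1-t\le\frac{\min\{1,\eta_0/c_V\}^2}{(1+\norm v)^2}.
\]
Integrating over these times in \eqref{eq:gradnorm} proves (i), with $\gamma=(c_1/n)\min\{1,\eta_0/c_V\}$.

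For the other items, let $z$ be a point of $\Z$ nearest to $q$.

\emph{Item (ii).} Since $\Z$ is finite, there is $\delta\in(0,1]$ such that every $z'\in\Z$ with $W(z')>c$ satisfies $\sqrt{W(z')}\ge\sqrt{c+\delta}+\sqrt\delta$. Suppose that $c\le W(q)\le c+\delta$. If $W(z)\le c$, then Proposition~\ref{prop:force}(iii) gives $W(q)-c\le|q-z|^2$. If $W(z)>c$, then $|q-z|\ge\sqrt\delta$ because $\sqrt W$ is $1$-Lipschitz, and again $W(q)-c\le|q-z|^2$. Apply (i) with $E=c+1$.

\emph{Item (iii).} By Lemma~\ref{lm:flow}(i), $F$ is bounded on $B_R$ by some $E>0$. If $z$ is an exact matching, then $|q-z|^2\ge nF(v)$. Otherwise $z_i=z_j$ for some $i\ne j$, and
\[
|q-z|^2\ge\tfrac12|q_i-q_j|^2\ge\tfrac12e^{-2c_VR}|x_i-x_j|^2\,F(v)/E .
\]
In both cases (i) concludes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:length}]
For an $a$-descent sequence starting in $B_{R_0}$, write
\[
F_k:=F(v^k),\qquad s_k:=\norm{v^{k+1}-v^k},\qquad\rho_k:=1+R_0+\sum_{j<k}s_j .
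\]
The values $F_k$ are nonincreasing, and $1+\norm{v^k}\le\rho_k$. For $c\ge0$, let $\ell(c)$ be the supremum, over all such sequences, of the sum of the $s_k$ with $k<N$ and $F_k>c$. The function $\ell$ is nonincreasing, and it vanishes for $c\ge\sup_{B_{R_0}}F$. Set
\[
c_*:=\inf\{c\ge0:\ell(c)<\infty\}.
\]
We must show that $\ell(0)<\infty$.

\emph{Step 1: $\ell(c_*)<\infty$.} Take $\gamma$ and $\delta$ from Proposition~\ref{prop:grad}(ii) at the level $c_*$. By the definition of $c_*$, we have $\ell(c_*+\delta)<\infty$. The indices $k<N$ with $c_*<F_k\le c_*+\delta$ and $F_{k+1}\ge c_*$ form an interval. For each of them, the concavity of the square root and \eqref{eq:descent} give
\[
\sqrt{F_k-c_*}-\sqrt{F_{k+1}-c_*}\ge\frac{F_k-F_{k+1}}{2\sqrt{F_k-c_*}}\ge\frac{a\gamma}2\,\frac{s_k}{\rho_k}\ge\frac{a\gamma}2\log\frac{\rho_{k+1}}{\rho_k}.
\]
The left sides sum to at most $\sqrt\delta$. At the first index of the interval, $\rho_k\le1+R_0+\ell(c_*+\delta)$. At most one further index satisfies $F_k>c_*>F_{k+1}$, and its step has length at most $1$. Therefore
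\[
\ell(c_*)\le\big(1+R_0+\ell(c_*+\delta)\big)e^{2\sqrt\delta/(a\gamma)}+1<\infty .
\]

\emph{Step 2: $c_*=0$.} Suppose that $c_*>0$, and set
\[
R:=R_0+\ell(c_*)+1,\qquad\vartheta:=\sqrt{\kappa_Rc_*/2},\qquad\delta':=\min\{c_*/2,\,a\vartheta\}.
\]
The indices $k<N$ with $c_*-\delta'<F_k\le c_*$ form an interval $[k_0,k_2)$. Assume that their steps sum to more than $2$. Let $k_1$ be the first index with $\sum_{k_0\le k<k_1}s_k>1$. This sum is at most $2$, so $k_1<k_2$ and $F_{k_0}-F_{k_1}<\delta'$.

On the other hand, for $k_0\le k<k_1$ we have $v^k\in B_R$ and $F_k\ge c_*/2$. Proposition~\ref{prop:grad}(iii) gives $\norm{\nabla F_{\sigma_k}(v^k)}\ge\vartheta$ for these indices. Summing \eqref{eq:descent} then yields $F_{k_0}-F_{k_1}>a\vartheta\ge\delta'$, a contradiction. Hence $\ell(c_*-\delta')\le\ell(c_*)+2$, which contradicts the definition of $c_*$.
\end{proof}

We now fix the constants of Theorem~\ref{thm:main}. Let $\ell$ be given by Proposition~\ref{prop:length} with $a=1/4$, and set $R_1:=R_0+\ell$ and $R:=R_1+1$. By Lemma~\ref{lm:flow}, there is $L\ge1$ that bounds the norm and the Lipschitz constant of every $\nabla F_\sigma$ on $B_{R+1}$. Define
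\[
\kappa:=\frac{\min\{\kappa_R,1\}}4,\qquad A:=\frac{16R^2}\kappa,\qquad\lambda_0:=\frac1{2A},\qquad h_0:=\frac1{2L+2R+3}.
\]
For $v\in B_R$ and $\sigma$ optimal for $v$, we have
\begin{equation}\label{eq:twosided}
4\kappa F(v)\le\norm{\nabla F_\sigma(v)}^2\le c_3F(v),
\end{equation}
where the upper bound holds for some $c_3$ because $X'$ is bounded on $B_R$. The next lemma allows for inexact gradients, so that it serves both theorems.

\begin{lemma}\label{lm:inexact}
Let $v^0\in B_{R_0}$, $0<h\le h_0$ and $0\le\lambda\le\lambda_0$. Consider an iteration $v^{k+1}=v^k-h(\tilde g^k+2\lambda v^k)$. Let $g^k:=\nabla F_{\sigma_k}(v^k)$ with $\sigma_k$ optimal for $v^k$. Let $\tilde F\ge0$ be a function on $L^2_V$, and put $\tilde J:=\tilde F+\lambda\norm\cdot^2$. Consider the following properties of an index $k$:
\begin{itemize}
\item[(P1)] $\norm{\tilde g^k-g^k}\le\frac14\norm{g^k}$;
\item[(P2)] if $F(v^k)\le A\lambda^2$, then $\tilde F(v^k)\le2F(v^k)$ and $\tilde J(v^{k+1})\le\tilde J(v^k)$.
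\end{itemize}
If $v^k\in B_R$ and (P1) holds at $k$, then $\norm{v^{k+1}-v^k}\le1$ and
\begin{equation}\label{eq:onestep}
F(v^{k+1})\le(1-\kappa h)F(v^k)+\kappa hA\lambda^2 .
\end{equation}
If (P1) and (P2) hold at every $k$ such that $v^0,\dots,v^k\in B_R$, then conclusions (i) and (ii) of Theorem~\ref{thm:main} hold.
\end{lemma}

\begin{proof}
Let $v^k\in B_R$ satisfy (P1). Write $g:=g^k$ and $e:=\tilde g^k-g+2\lambda v^k$. The step $h\norm{g+e}$ is at most $h(\frac54L+2\lambda R)\le1$, so the segment $[v^k,v^{k+1}]$ lies in $B_{R+1}$. Since $hL\le1$,
\begin{equation}\label{eq:decrease}
\begin{aligned}
F(v^{k+1})\le F_{\sigma_k}(v^{k+1})&\le F(v^k)-h\langle g,g+e\rangle+\frac h2\norm{g+e}^2\\
&=F(v^k)-\frac h2\norm g^2+\frac h2\norm e^2 .
\end{aligned}
\end{equation}
We have $\norm e^2\le\frac18\norm g^2+8\lambda^2R^2$. Together with \eqref{eq:twosided}, this gives \eqref{eq:onestep}.

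If moreover $F(v^k)>A\lambda^2$, then \eqref{eq:twosided} gives $\norm g>8\lambda R$, and so $\norm e\le\frac12\norm g$. By \eqref{eq:decrease}, the loss decreases by at least $\frac38h\norm g^2$, while the step is at most $\frac32h\norm g$. Thus \eqref{eq:descent} holds with $a=1/4$.

Now assume (P1) and (P2) as in the last assertion. Let $k_1\le\infty$ be the first index with $F(v^k)\le A\lambda^2$. By induction on $k\le k_1$, the sequence $(v^0,\dots,v^k)$ is a $\frac14$-descent sequence, and Proposition~\ref{prop:length} gives $\norm{v^k}\le R_1$.

Suppose that $k_1<\infty$. If $\lambda=0$, then $g^{k_1}=\tilde g^{k_1}=0$ and the iteration is stationary from then on. If $\lambda>0$, we show by induction on $k\ge k_1$ that
\[
v^k\in B_R,\qquad F(v^k)\le A\lambda^2,\qquad\tilde J(v^k)\le2A\lambda^2+\lambda R_1^2 .
\]
This holds at $k_1$ by (P2). The second bound propagates by \eqref{eq:onestep}, and the third by (P2). The third implies $\norm{v^{k+1}}^2\le2A\lambda+R_1^2\le R^2$, which is the first.

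All the iterates therefore lie in $B_R$, and iterating \eqref{eq:onestep} proves (i). If $\lambda=0$, then
\[
\norm{v^{k+1}-v^k}\le\tfrac54h\sqrt{c_3F(v^0)}\,(1-\kappa h)^{k/2}.
\]
So $v^k$ converges geometrically, and $F$ vanishes at the limit by continuity. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lm:inexact} with $\tilde g^k=g^k$ and $\tilde F=F$. Property (P1) is trivial. For (P2), note that $v^{k+1}$ is a gradient step for $F_{\sigma_k}+\lambda\norm\cdot^2$, and that $h(L+2\lambda)\le1$. This function therefore does not increase. It dominates $\tilde J$ and equals it at $v^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sinkhorn}]
We apply Lemma~\ref{lm:inexact} with $\tilde g^k=\nabla F^\eps(v^k)$ and $\tilde F=F^\eps$.

\emph{Near the target.} Choose $r>0$ such that $\sigma$ is the unique optimal assignment on the closed ball $U_\sigma$ of center $y^\sigma$ and radius $2r$, for every $\sigma$. Put $\delta:=r^2/n$, so that $F(v)\le\delta$ implies $|X(v)-y^\sigma|\le r$ for the optimal $\sigma$. By Lemma~\ref{lm:sinkhorn}, the function $S^\eps-W$ vanishes to first order at $y^\sigma$, and its Hessian on $U_\sigma$ is bounded by some $\omega(\eps)\to0$. Hence, on $U_\sigma$,
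\[
|\nabla(S^\eps-W)(q)|\le\omega(\eps)|q-y^\sigma|,\qquad|(S^\eps-W)(q)|\le\tfrac12\omega(\eps)|q-y^\sigma|^2 .
\]
Combined with Lemma~\ref{lm:flow}(ii) and \eqref{eq:twosided}, these bounds show that for $\eps$ small enough:
\begin{itemize}
\item[(a)] if $v\in B_R$ and $F(v)\le\delta$, then $\norm{\nabla F^\eps(v)-\nabla F_\sigma(v)}\le\frac14\norm{\nabla F_\sigma(v)}$ and $F^\eps(v)\le2F(v)$;
\item[(b)] $\nabla F^\eps$ is $(L+1)$-Lipschitz on every segment of $B_{R+1}$ that $X$ maps into one of the balls $U_\sigma$.
\end{itemize}

\emph{Property (P1).} Let $u^k$ be the iterates from $v^0$ with $\eps=\lambda=0$. By Theorem~\ref{thm:main}, there is a first index $k_0$ with $F(u^{k_0})<\delta$. For $k<k_0$, the field $u^k$ has a unique optimal assignment and $\nabla F(u^k)\ne0$. By Lemma~\ref{lm:sinkhorn}, $\nabla F^\eps\to\nabla F$ uniformly in a neighborhood of $u^k$. A finite induction shows that $v^k\to u^k$ for all $k\le k_0$ as $(\eps,\lambda)\to(0,0)$.

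For $\eps$ and $\lambda$ small enough, (P1) thus holds for $k<k_0$, and $F(v^{k_0})\le\delta$. We may also assume that $A\lambda^2\le\delta$. From the index $k_0$ on, as long as the iterates stay in $B_R$, item (a) gives (P1) and \eqref{eq:onestep} preserves the bound $F(v^k)\le\delta$.

\emph{Property (P2).} Let $v^k\in B_R$ with $F(v^k)\le A\lambda^2$. The inequality $F^\eps(v^k)\le2F(v^k)$ is in (a). By (a) and \eqref{eq:twosided}, the step has length $O(\lambda)$, uniformly in $k$ and $\eps$. For $\lambda$ small enough, $X$ therefore maps the segment $[v^k,v^{k+1}]$ into $U_{\sigma_k}$. By (b) and $h(L+1+2\lambda)\le1$, this gradient step does not increase $F^\eps+\lambda\norm\cdot^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ties}]
\emph{Item (i).} Between two sets of distinct points on the line, the monotone assignment is the only optimal one.

For the other items, let $\Phi_{\sigma,h}:=\mathrm{id}-h\nabla F_\sigma$. If $(v^0,h)$ is not tie-free, then at the first tie there are permutations $\sigma_0,\dots,\sigma_{k-1}$ and $\sigma\ne\tau$ such that
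\begin{equation}\label{eq:tie}
(F_\sigma-F_\tau)\big(\Phi_{\sigma_{k-1},h}\circ\dots\circ\Phi_{\sigma_0,h}(v^0)\big)=0 .
\end{equation}

\emph{Item (ii).} We have $(F_\sigma-F_\tau)(v)=\frac2nX(v)\cdot(y^\tau-y^\sigma)$. For each $v$, Assumption~\ref{hyp:V}(b) provides $w\in V$ with $w(X_i(v))=y_{\tau(i)}-y_{\sigma(i)}$ for all $i$. By Lemma~\ref{lm:flow}(ii)--(iii), the derivative of $F_\sigma-F_\tau$ at $v$ in the direction $t\mapsto\mathbf 1_{[t_0,1]}(t)\,w$ is positive when $t_0$ is close to $1$. The closed set $\{F_\sigma=F_\tau\}$ is therefore nowhere dense.

Let $O$ be the interior of $B_{R+1}$. On $O$, the map $h\nabla F_\sigma$ is $\frac12$-Lipschitz, so $\Phi_{\sigma,h}$ is continuous and open. Preimages in $O$ of nowhere dense sets under this map are thus nowhere dense. By Theorem~\ref{thm:main}, all the iterates lie in $O$. After a number of steps that does not depend on $v^0\in B_{R_0}$, they also satisfy $F\le\delta$, with $\delta$ as in the previous proof, and no tie can occur any more. By \eqref{eq:tie}, the exceptional set is contained in a finite union of nowhere dense sets.

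\emph{Item (iii).} For the Gaussian kernel, the reproducing property extends each $w\in V$ to an entire function, with $|w(z)|\le\sqrt d\,e^{|\operatorname{Im}z|^2/\varsigma^2}\norm w_V$ on $\mathbb C^d$. The map
\[
(v,f)\mapsto f-x_i-\int_0^{\,\cdot}v_s(f(s))\,\dd s
\]
from $L^2_V\times\mathcal C([0,1],\R^d)$ to $\mathcal C([0,1],\R^d)$ thus extends holomorphically to the complexified spaces. Its derivative in $f$ is the identity minus a Volterra operator, hence invertible. By the analytic implicit function theorem, $X$ is real-analytic, and so are $F_\sigma$ and $\nabla F_\sigma$.

The left side of \eqref{eq:tie} is then a real-analytic function of $h\in\R$. At $h=0$ it equals $F_\sigma(v^0)-F_\tau(v^0)\ne0$, so it has countably many zeros. There are countably many choices of $k$ and of the permutations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mmd}]
By scaling, take $\theta=1$. Let $\norm\cdot_{\mathcal G}$ be the norm on signed measures induced by the kernel $e^{-|z-z'|^2/2}$, and set
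\[
\mathcal E(q,y):=n^2\operatorname{MMD}^2_1(\mu_q,\mu_y),\qquad\mathcal E_0(q):=\Big\lVert\sum_i\delta_{q_i}-(n-1)\delta_0\Big\rVert_{\mathcal G}^2 .
\]
Choose a configuration $\xi$ of distinct points with $\sum_i\xi_i=0$. Expanding the kernel gives $\mathcal E_0(s\xi)=1-s^2|\xi|^2+O(s^4)$. So $x^*:=s\xi$ satisfies $\mathcal E_0(x^*)<1$ for some small $s>0$.

For any $q$ and $j$, split off the mass $\delta_{q_j}$ and expand the square. Since the kernel is positive,
\[
\mathcal E_0(q)\ge1-2(n-1)e^{-|q_j|^2/2}.
\]
We can therefore choose $\rho>\max_i|x^*_i|$ such that $\mathcal E_0(x^*)<\min_\Sigma\mathcal E_0$, where $\Sigma:=\{q:\max_i|q_i|=\rho\}$.

Let $y^*:=(0,\dots,0,b)$ with $b\in\R^d$. As $|b|\to\infty$, $\mathcal E(\cdot,y^*)\to\mathcal E_0+1$ uniformly on bounded sets. For $|b|$ large, the strict inequalities
\[
\mathcal E(x,y)<\min_{q\in\Sigma}\mathcal E(q,y),\qquad\max_i|x_i|<\rho,\qquad|y_n|>\rho+\sqrt{nM}
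\]
hold at $(x^*,y^*)$, hence on an open neighborhood of it. Intersect this neighborhood with the open dense set of data satisfying Assumption~\ref{hyp:data}.

For such data, $J_\lambda(v)\le J_\lambda(0)$ implies $\mathcal E(X(v),y)\le\mathcal E(x,y)$, so that $X(v)\notin\Sigma$. By continuity, $\max_i|X_i(v)|<\rho$ on the connected component of $0$. Some point must be assigned to $y_n$, and therefore $F(v)\ge(|y_n|-\rho)^2/n\ge M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:variants}]
Let $v\in B_R$ and $g=\nabla F_\sigma(v)$ with $\sigma$ optimal. Consider formula \eqref{eq:adjoint}. The paths $t\mapsto\phi^v_t(x_i)$ are $\frac12$-H\"older with constant $c_VR$. The paths $p_i$ are bounded and $\frac12$-H\"older, with constants $O(F(v)^{1/2})$. The map $z\mapsto\Ker(\cdot,z)b\in V$ is bounded by $c_V|b|$ and is $c_V|b|$-Lipschitz. Hence
\[
\norm{g_t-g_s}_V=O\big(F(v)^{1/2}|t-s|^{1/2}\big)
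\]
uniformly on $B_R$. Averaging over $T$ intervals thus changes $g$ by $O(\sqrt{F(v)/T})$. By \eqref{eq:twosided}, (P1) holds for $T\ge T_0$. The step is an exact gradient step for $F_{\sigma_k}+\lambda\norm\cdot^2$ restricted to the subspace of piecewise constant fields, so (P2) holds as in the proof of Theorem~\ref{thm:main}. Lemma~\ref{lm:inexact} gives the first assertion.

The projection preserves the values $v_t(\phi^v_t(x_i))$. It therefore leaves $X(v)$ unchanged, and it does not increase $\norm v$. Let $s_k$ be the length of the step before projection. Then $\norm{v^{k+1}}\le\norm{v^k}+s_k$, and the proof of Proposition~\ref{prop:length} uses $s_k$ only through this inequality, the bound $s_k\le1$ and \eqref{eq:descent}. We may thus define $\ell$ over this larger class of sequences. The proof of conclusion (i) in Lemma~\ref{lm:inexact} then applies unchanged.
\end{proof}

\end{document}
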